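\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Prop]{Definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{Example}{Example}

\newcommand{\vep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bl}{\bar\lambda}
\newcommand{\bu}{\bar\mu}

\begin{document}

\title[A short proof of quasi-shadowing]{A short proof of quasi-shadowing for
nonuniformly partially hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Liao and Zu on
quasi-shadowing in nonuniformly partially hyperbolic sets of $C^{1+\alpha}$
diffeomorphisms. Each segment of the pseudo-orbit is shadowed separately, by one
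contraction in a weighted sequence space, and the growth rates of the resulting
orbits place them on a common center leaf. The proof needs no stable or unstable
foliation and no H\"older estimate for splittings or holonomies. It also gives an
exponentially small error inside each segment.
\end{abstract}

\maketitle

\section{Introduction}

A shadowing theorem turns an approximate trajectory into a true one. In the
presence of a center direction some jumps must remain, and one wants to control
both their direction and the times at which they occur. Liao and Zu \cite{LZ}
achieved this in the nonuniform setting, and our purpose is to simplify their
proof. We begin with the results that lead to it. Throughout, $M$ is a compact
Riemannian manifold without boundary, with norm $\|\cdot\|$ and distance $d$, and
$f$ is a $C^{1+\alpha}$ diffeomorphism of $M$, $0<\alpha\le1$.

\medskip
\noindent{\bf (1) Shadowing under uniform hyperbolicity.}
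By the work of Anosov and Bowen (see \cite{Bow}), every sufficiently accurate
pseudo-orbit in a hyperbolic set stays close to an orbit. This can be proved
geometrically, by intersecting stable and unstable manifolds, or analytically, by
solving an equation in a space of bounded sequences \cite{MS}.

\medskip
\noindent{\bf (2) Shadowing under nonuniform hyperbolicity.}
Katok \cite{Kat} carried shadowing and closing over to Pesin blocks \cite{Pes}.
Here the permitted jump and the tracing distance depend on the block. For a
treatment through sequences of maps of Euclidean space, see \cite[Section 8]{ACW}.

\medskip
\noindent{\bf (3) Quasi-shadowing under partial hyperbolicity.}
Kryzhevich and Tikhomirov \cite{KT}, for dynamically coherent systems, and Hu,
Zhou and Zhu \cite{HZZ}, in general, traced pseudo-orbits by sequences whose jumps
are in the center direction. Backes and Dragi\v{c}evi\'c \cite{BD} obtained a
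nonautonomous version in Banach spaces from the contraction principle. These
theorems permit a center jump at every time.

\medskip
\noindent{\bf (4) Quasi-shadowing under nonuniform partial hyperbolicity.}
In \cite{LZ} the tracing sequence may jump only where the pseudo-orbit does. Thus
arbitrarily long orbit segments have to be followed by orbit segments, although
the center may expand or contract exponentially along them.

\begin{Definition}\label{def}
Let $\lambda,\mu,\vep>0$ and $-\lambda<-\lambda'<\mu'<\mu$. For an integer
$k\ge1$, a point $x$ belongs to $\Lambda_k$ if its orbit carries a $Df$-invariant
splitting $E^s\oplus E^c\oplus E^u$ such that, for all $m\in\Z$, $n\ge0$ and unit
vectors $v$ at $f^m(x)$, with $K=e^{\vep(k+|m|)}$,
\begin{align*}
&\|Df^nv\|\le Ke^{-(\lambda-\vep)n} &&\text{if } v\in E^s,\\
&\|Df^nv\|\le Ke^{(\mu'+\vep)n},\quad \|Df^{-n}v\|\le Ke^{(\lambda'+\vep)n}
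 &&\text{if } v\in E^c,\\
&\|Df^{-n}v\|\le Ke^{-(\mu-\vep)n} &&\text{if } v\in E^u.
\end{align*}
The union $\Lambda=\bigcup_k\Lambda_k$ is a \emph{nonuniformly partially
hyperbolic set}.
\end{Definition}

Both $\Lambda_k$ and $f^{\pm1}(\Lambda_k)$ are contained in $\Lambda_{k+1}$. As
in \cite{LZ}, $\vep$ is assumed small. To make this explicit, put
$L=\max\{\|Df\|,\|Df^{-1}\|\}$, $\Delta=\min\{\lambda-\lambda',\mu-\mu'\}$ and
\[
N=2+\frac{4\ln L}{\Delta},\qquad \chi=\frac{N\vep}{\alpha},\qquad
\bl=\lambda-4\vep,\qquad \bu=\mu-4\vep .
\]
Our standing assumption is
\begin{equation}\label{small}
8\vep\le\Delta,\qquad \chi\le\min\{\bl,\bu\}.
\end{equation}

\begin{Remark}
No threshold for $\vep$ is specified in \cite{LZ}. The proof there needs
$\vep/(\alpha\theta)<\min\{\bl,\bu\}$, where $\theta$ is a H\"older exponent of
the invariant foliations. The number $L$ appears in \eqref{small} only because we
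derive a bound on the angles of the splitting from Definition \ref{def}. If the
projections onto the three bundles are assumed to be $O(e^{\vep k})$ on
$\Lambda_k$, as is implicit in \cite[Section 2.1]{LZ}, then one can take $N=2$.
\end{Remark}

A \emph{$\{\delta_k\}$ pseudo-orbit} is a sequence $\{z_i\}_{i\in\Z}$ together
with positive integers $s_i=\tau(z_i)$ such that
\[
z_i\in\Lambda_{s_i},\qquad |s_{i+1}-s_i|\le1,\qquad
d(f(z_i),z_{i+1})<\delta_{s_i}.
\]
It is \emph{made of the segments} $[x_n,f^{a_n-1}(x_n)]$, $n\in\Z$, $a_n\ge1$, if
$z_{t_n+j}=f^j(x_n)$ for $0\le j<a_n$, where $t_0=0$ and $t_{n+1}=t_n+a_n$.
Tracing is measured on the scale $\epsilon_k=\epsilon_0e^{-k\vep/\alpha}$, where
$\epsilon_0>0$ is any fixed constant.

The \emph{fake center foliation} $\W^c$ near the points $z_i$ is obtained by
writing $f$ in charts along the pseudo-orbit, extending the chart maps to globally
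defined, almost affine maps, and taking the center foliation of the extended
system. The construction is given in full in Section \ref{uph}, and the theorem
holds for every choice of the extension.

\begin{Main}[Liao--Zu]\label{thA}
For every $\eta>0$ there are positive numbers $\{\delta_k\}_{k\ge1}$ with the
following property. If a $\{\delta_k\}$ pseudo-orbit is made of the segments
$[x_n,f^{a_n-1}(x_n)]$, then there are points $y_n\in M$ such that, for all
$n\in\Z$,
\begin{itemize}
\item[(i)] $f^{a_n}(y_n)\in\W^c(y_{n+1})$;
\item[(ii)] for $0\le j\le a_n$,
\[
d(f^j(x_n),f^j(y_n))<\eta\max\big\{\epsilon_{\tau(x_n)}e^{-\bl j},\
\epsilon_{\tau(x_{n+1})}e^{-\bu(a_n-j)}\big\}
\le\eta\,\epsilon_{\tau(z_{t_n+j})}.
\]
\end{itemize}
\end{Main}

\begin{Remark}
The last bound in (ii), with the index of the current point, is the one derived in
\cite[Section 3]{LZ}, and the exponential bound sharpens it. In the statement of
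\cite[Theorem A]{LZ} the bound is printed as $\eta\epsilon_{\tau(x_n)}$ on the
whole segment. That form follows from (ii) when $\tau(x_{n+1})\ge\tau(x_n)$, and,
after decreasing $\eta$, when $\tau(x_n)-\tau(x_{n+1})$ is bounded above by a given
constant. It is false for unrestricted pseudo-orbits, as the example at the end of
Section \ref{qs} shows.
\end{Remark}

The proof in \cite{LZ} establishes H\"older continuity of the splitting and
invariance of cones, and then invokes five invariant foliations. It selects
center-stable and center-unstable leaves by nested cylinders, and locates $y_n$ by
local product structure and H\"older continuity of holonomies. We replace these
steps by one observation. The extended system has no error at the interior times
of a segment, and its errors grow slowly outside the segment. All the errors
therefore lie below a weight which decreases at rate $\bl$ and then increases at
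rate $\bu$, and which is small on the segment. The contraction principle gives a
full orbit below this weight. The orbits belonging to different segments separate
at rate at most $\bu$ in the future and $\bl$ in the past, and this is what it
means to lie on one center leaf. So the segments never have to be matched.

The tools are classical. Lyapunov norms go back to Pesin \cite{Pes}, and we use
the same ones as \cite{LZ}. Fake foliations are due to Burns and Wilkinson
\cite{BW}, building on \cite{HPS}. Lemma \ref{key} is a one-step form of the
Lyapunov--Perron construction of center manifolds in spaces of exponentially
growing functions; compare \cite{VG}. Our contribution is to apply it to each
segment separately, with the weight \eqref{weight}.

The quasi-closing theorem of \cite{LZ}, on which the entropy estimate of that
paper rests, follows in a sharper form.

\begin{Main}\label{thB}
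Given $\eta>0$ and $k\ge1$, there is $\beta>0$ such that, whenever $p\ge1$,
$x,f^p(x)\in\Lambda_k$ and $d(x,f^p(x))<\beta$, some $y\in M$ satisfies
$f^p(y)\in\W^c(y)$ and
\[
d(f^j(x),f^j(y))<\eta\epsilon_k\max\{e^{-\bl j},e^{-\bu(p-j)}\},\qquad 0\le j\le p.
\]
\end{Main}

To see this, take $\beta=\min\{\delta_k,\delta_{k+1}\}$ and repeat the segment
$[x,f^{p-1}(x)]$ periodically, giving $f^j(x)$ the index $k+\min\{j,p-j\}$. The
extension \eqref{cutoff} is then periodic. The construction of $y_n$ in Section
\ref{qs} involves no choices and commutes with the shift by $p$, so all the $y_n$
are equal.

\section{Uniform estimates along a pseudo-orbit}\label{uph}

\subsection{Lyapunov norms}
The splitting at $x\in\Lambda$ is unique. Indeed, by Definition \ref{def} at
$f^n(x)$, the norm $\|Df^nv\|$ is at least a constant times
$e^{-(\lambda'+2\vep)n}\|v\|$ on $E^c$, and at least a constant times
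$e^{(\mu-2\vep)n}\|v\|$ on $E^u$. Hence $E^s$ and $E^s\oplus E^c$ consist exactly
of the vectors whose forward iterates are $O(e^{-(\lambda-\vep)n})$ and
$O(e^{(\mu'+\vep)n})$, respectively. Backward iterates determine $E^u$ and
$E^c\oplus E^u$ in the same way.

Write $v^*=\pi_x^*v$, $*\in\{s,c,u\}$, for the components of $v\in T_xM$. Set
$|v|=\max_*|v^*|$, where
\begin{gather*}
|v^s|=\sum_{n\ge0}e^{(\lambda-2\vep)n}\|Df^nv^s\|,\qquad
|v^u|=\sum_{n\ge0}e^{(\mu-2\vep)n}\|Df^{-n}v^u\|,\\
|v^c|=\sum_{n\ge0}e^{-(\mu'+2\vep)n}\|Df^nv^c\|
 +\sum_{n\ge1}e^{-(\lambda'+2\vep)n}\|Df^{-n}v^c\|.
\end{gather*}
We also write $|\cdot|$ for the associated operator norms, and $A^*$ for the
restriction of a linear map $A$ to $E^*$. Let $A=D_xf$. Termwise comparison gives
$|A^{-1}|\le L$, and shifting the summation index gives
\begin{equation}\label{rates0}
|A^s|\le e^{-\lambda+2\vep},\quad |A^c|\le e^{\mu'+2\vep},\quad
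|(A^c)^{-1}|\le e^{\lambda'+2\vep},\quad |(A^u)^{-1}|\le e^{-\mu+2\vep}.
\end{equation}

\begin{Prop}\label{norm}
Each $\Lambda_k$ is compact, and the projections $\pi^*_x$ and the norm $|\cdot|$
are continuous over it. For a constant $C$ independent of $k$,
\begin{equation}\label{compare}
\tfrac13\|v\|\le|v|\le Ce^{N\vep k}\|v\|,\qquad x\in\Lambda_k,\ v\in T_xM.
\end{equation}
\end{Prop}

\begin{proof}
The lower bound follows from $\|v^*\|\le|v^*|$. Put $K=e^{\vep k}$ and
$H=\max_*\|v^*\|$. Using Definition \ref{def} at $f^n(x)$ and then
$v^u=v-v^s-v^c$, we get for $n\ge0$
\begin{align*}
\|v^u\|&\le Ke^{-(\mu-2\vep)n}\big(L^n\|v\|+2Ke^{(\mu'+\vep)n}H\big)\\
&\le KL^n\|v\|+2K^2e^{-n\Delta/2}H.
\end{align*}
Reversing time gives the same final bound for $\|v^s\|$. Therefore
\[
H\le\|v\|+\|v^s\|+\|v^u\|\le3KL^n\|v\|+4K^2e^{-n\Delta/2}H.
\]
For $n=\lceil 2\Delta^{-1}\ln(8K^2)\rceil$ this yields
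$H\le6KL^n\|v\|\le\mathrm{const}\cdot K^{N-1}\|v\|$. The $n$th term of each series
defining $|v|$ is at most $Ke^{-\vep n}H$, and \eqref{compare} follows.

Let $x_j\in\Lambda_k$ tend to $x$. The projections $\pi^*_{x_j}$ are bounded, by
the estimate for $H$. Any subsequential limit of them defines a splitting at $x$,
whose images under $Df^m$ inherit the inequalities of Definition \ref{def}. Thus
$x\in\Lambda_k$, and $\pi^*_{x_j}\to\pi^*_x$ by uniqueness. The norm is continuous
because its series converge uniformly on unit vectors over $\Lambda_k$.
\end{proof}

\subsection{The extended maps}
Fix any $\sigma>0$ so small that
\[
q:=e^{-\vep}+\sigma e^{\bl}<1\quad\text{and}\quad 2L\sigma<1,
\]
and fix $\rho_0>0$ with $(L+2)\rho_0$ less than the injectivity radius of $M$. If
$d(f(x),y)\le\rho_0$, then $f_{x,y}=\exp_y^{-1}\circ f\circ\exp_x$ is defined on
$\{\|v\|\le\rho_0\}$, and its derivative is $\alpha$-H\"older with a constant
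independent of $x$ and $y$.

On the compact set of pairs $(x,y)\in\Lambda_k\times\Lambda_{k+1}$ with
$d(f(x),y)\le\rho_0$, consider the block diagonal part
$A=\sum_*\pi_y^*\,(D_0f_{x,y})\,\pi_x^*$ of the derivative. Call a pair \emph{good}
if $A$ is invertible and
\begin{equation}\label{rates}
\begin{gathered}
|A-D_0f_{x,y}|<\sigma/2,\qquad |A^{-1}|<2L,\\
|A^s|<e^{-\bl-\vep},\quad |A^c|<e^{\bu-\vep},\quad
|(A^c)^{-1}|<e^{\bl-\vep},\quad |(A^u)^{-1}|<e^{-\bu-\vep}.
\end{gathered}
\end{equation}
This is an open condition by Proposition \ref{norm}. It holds when $y=f(x)$, by
\eqref{small} and \eqref{rates0}, since then $A=D_xf$. By compactness there is
$\delta'_k\in(0,\rho_0)$ such that every pair with $d(f(x),y)<\delta_k'$ is good.

For the rest of this section let $\{z_i\}$ be a $\{\delta_k'\}$ pseudo-orbit. Write
$X_i=E^s_i\oplus E^c_i\oplus E^u_i$ for $T_{z_i}M$ with the norm $|\cdot|$, and let
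$f_i$ and $A_i$ be the maps associated with the good pair $(z_i,z_{i+1})$. Fix
$\rho\in(0,\rho_0/2)$ and put $R_i=\rho e^{-\chi s_i}$. An \emph{extension} is a
sequence of $C^1$ maps $F_i:X_i\to X_{i+1}$ with
\begin{equation}\label{ext}
F_i(v)=f_i(v)\ \text{ for }\|v\|\le R_i,\qquad
|D_vF_i-D_0f_i|\le\sigma/2\ \text{ for all }v.
\end{equation}
This includes maps which agree with $f_i$ on larger balls, such as those of
\cite{LZ}.

Extensions exist for all pseudo-orbits once $\rho$ is small, and we fix $\rho$
accordingly. Indeed, let $\varphi$ be a smooth function equal to $1$ on $[0,1]$
and to $0$ on $[2,\infty)$. Let $h_i=f_i-f_i(0)-D_0f_i$, and set
\begin{equation}\label{cutoff}
F_i(v)=f_i(0)+D_0f_i(v)+\varphi(\|v\|/R_i)\,h_i(v).
\end{equation}
On $\{\|v\|\le2R_i\}$ we have $\|Dh_i\|=O(R_i^\alpha)$ and
$\|h_i\|=O(R_i^{1+\alpha})$, with uniform constants. Hence
$\|D_vF_i-D_0f_i\|=O(R_i^\alpha)$ for all $v$, and \eqref{compare} gives
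$|D_vF_i-D_0f_i|=O(e^{N\vep s_i}R_i^\alpha)=O(\rho^\alpha)$.

For any extension, $F_i-A_i$ is $\sigma$-Lipschitz. Since $\sigma|A_i^{-1}|<1$,
each $F_i$ is a diffeomorphism of $X_i$ onto $X_{i+1}$.

\subsection{Orbits of center growth}
Put $w_j=\max\{e^{-\bl j},e^{\bu j}\}$. For a sequence $v=(v_i)_{i\in\Z}$ with
$v_i\in X_i$, and for $m\in\Z$, put
\[
\|v\|_m=\sup_i|v_i|/w_{i-m}.
\]
Any two of these norms are equivalent, so the Banach space
$\B=\{v:\|v\|_m<\infty\}$ \emph{does not depend on $m$}. An \emph{orbit} of maps
$G_i:X_i\to X_{i+1}$ is a sequence with $v_{i+1}=G_i(v_i)$ for all $i\in\Z$.

\begin{Lemma}\label{key}
Let $G_i=A_i+g_i$, where each $g_i$ is $\sigma$-Lipschitz, and suppose that the
sequence $J_i=G_{i-1}(0)$ belongs to $\B$. For every $m\in\Z$ and $\xi\in E^c_m$
there is exactly one orbit $v\in\B$ with $v_m^c=\xi$. It satisfies
\[
\|v\|_m\le\max\big\{|\xi|,\ \|J\|_m/(1-q)\big\}.
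\]
\end{Lemma}

\begin{proof}
Define $Tv$ by $(Tv)^c_m=\xi$ and
\[
(Tv)_i^*=
\begin{cases}
A_{i-1}v_{i-1}^*+g_{i-1}(v_{i-1})^* &\text{if $*=s$, or $*=c$ and $i>m$},\\[1mm]
A_i^{-1}\big(v_{i+1}^*-g_i(v_i)^*\big)&\text{if $*=u$, or $*=c$ and $i<m$}.
\end{cases}
\]
Each component of each equation $v_{i+1}=G_i(v_i)$ is used exactly once, so the
fixed points of $T$ are the orbits with $v^c_m=\xi$.

For all $j$ we have $w_{j-1}\le e^{\bl}w_j$ and $w_{j+1}\le e^{\bu}w_j$. Moreover,
$w_{j-1}=e^{-\bu}w_j$ for $j>0$, and $w_{j+1}=e^{-\bl}w_j$ for $j<0$. By
\eqref{rates}, $|(Tv-Tv')^*_i|$ is therefore at most $w_{i-m}\|v-v'\|_m$ times
\[
\begin{array}{llll}
(e^{-\bl-\vep}+\sigma)e^{\bl}&(*=s),\qquad&
(e^{\bu-\vep}+\sigma)e^{-\bu}&(*=c,\ i>m),\\[1mm]
e^{-\bu-\vep}(e^{\bu}+\sigma)&(*=u),&
e^{\bl-\vep}(e^{-\bl}+\sigma)&(*=c,\ i<m).
\end{array}
\]
All four factors are at most $q$. Apart from $\xi$, the components $(T0)^*_i$ equal
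$J_i^*$ or $-A_i^{-1}J_{i+1}^*$, and the same inequalities bound them by
$w_{i-m}\|J\|_m$. Thus $T$ is a contraction of $\B$, and its fixed point satisfies
$\|v\|_m\le\max\{|\xi|,\ q\|v\|_m+\|J\|_m\}$.
\end{proof}

\subsection{The center foliation}
Fix an extension $(F_i)$. Each $p\in X_m$ lies on a unique orbit $(p_i)$. Its
\emph{center leaf} is
\begin{equation}\label{leaf}
\W^c_m(p)=\{v_m:\ (v_i)\text{ is an orbit of }(F_i)\text{ and }(v_i-p_i)\in\B\}.
\end{equation}
These sets partition $X_m$, and $F_m(\W^c_m(p))=\W^c_{m+1}(F_m(p))$. We check that
\eqref{leaf} describes the usual center foliation.

\begin{Prop}\label{fol}
The sets $\W^c_m(p)$ form a continuous foliation of $X_m$. Each leaf is the graph
of a $C^1$ map $E^c_m\to E^s_m\oplus E^u_m$ with Lipschitz constant at most
$\sigma e^{\bl}/(1-e^{-\vep})<1$.
\end{Prop}

\begin{proof}
Apply Lemma \ref{key} to $G_i(\zeta)=F_i(p_i+\zeta)-p_{i+1}$, for which $J=0$. For
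each $\xi\in E^c_m$ there is exactly one orbit $\zeta=\zeta(p,\xi)\in\B$ with
$\zeta^c_m=\xi$, and $\|\zeta\|_m\le|\xi|$. So the leaf is the graph
$\{p+\zeta_m(p,\xi):\xi\in E^c_m\}$. For $U=\|\zeta^s+\zeta^u\|_m$, the equation
$\zeta=T\zeta$ gives $U\le e^{-\vep}U+\sigma e^{\bl}|\xi|$. This is the Lipschitz
bound, since $p$ is an arbitrary point of the leaf.

Every bounded sequence in $\B$ has a coordinatewise convergent subsequence with
limit in $\B$, and the orbit equations pass to the limit. By uniqueness,
$\zeta_m(p,\xi)$ is thus continuous in $(p,\xi)$. The map
$(p,\xi)\mapsto p+\zeta_m(p,\xi)$ from $(E^s_m\oplus E^u_m)\times E^c_m$ to $X_m$
is a foliation chart, with continuous inverse $v\mapsto(v+\zeta_m(v,-v^c),v^c)$.

Similarly, any coordinatewise limit of $\zeta(p,t\xi)/t$ as $t\to0$ is an orbit in
$\B$ of the linear maps $D_{p_i}F_i$, with center component $\xi$ at time $m$. By
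Lemma \ref{key} this orbit is unique. Hence the limit exists, is linear in $\xi$
and, as before, is continuous in $p$. So the leaves are $C^1$.
\end{proof}

Suppose that another invariant family of foliations has leaves which are graphs
over $E^c_i$, along which $F_i$ and $F_i^{-1}$ stretch distances by at most
$e^{\bu}$ and $e^{\bl}$. Each of its leaves is contained in a leaf \eqref{leaf},
and the two are equal because both are graphs. This applies to the center
foliations of \cite[Section 2.2]{LZ}, where the factors are
$e^{\mu'+4\vep}\le e^{\bu}$ and $e^{\lambda'+4\vep}\le e^{\bl}$.

The fake center foliation $\W^c$ near $z_i$ is the image under $\exp_{z_i}$ of the
restriction of $\W^c_i$ to $\{\|v\|<\rho_0\}$. It is locally $f$-invariant wherever
$F_i=f_i$, in particular on $B(z_i,R_i)$.

\section{The quasi-shadowing property}\label{qs}

\begin{proof}[\bf Proof of Theorem \ref{thA}]
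Put $\gamma=(1-q)e^{-\bl-\bu}<1$, $r=\frac1{10}\min\{\rho,\eta\epsilon_0\}$ and
\[
\delta_k=\min\big\{\delta_k',\ \gamma rC^{-1}e^{-(\chi+N\vep)(k+1)}\big\}.
\]
Take a $\{\delta_k\}$ pseudo-orbit as in the theorem and any extension $(F_i)$.
Let $r_i=re^{-\chi s_i}$. By \eqref{compare}, the jumps
$J_i=F_{i-1}(0)=\exp_{z_i}^{-1}f(z_{i-1})$ satisfy $|J_i|\le\gamma r_i$.

\medskip
\noindent(I) \emph{One orbit for each segment.}
Fix $n$, write $t=t_n$ and $t'=t_{n+1}$, and define
\begin{equation}\label{weight}
V_i=\max\big\{r_te^{-\bl(i-t)},\ r_{t'}e^{-\bu(t'-i)}\big\},\qquad i\in\Z.
\end{equation}
Since $r_i\le r_je^{\chi|i-j|}$ for all $i,j$, and $\chi\le\min\{\bl,\bu\}$,
\[
V_i\le r_i\ \text{ if }t\le i\le t',\qquad
V_i\ge r_i\ \text{ if }i\le t\text{ or }i\ge t'.
\]
But $J_i=0$ for $t<i<t'$. Hence $|J_i|\le\gamma V_i$ for \emph{all} $i\in\Z$.

Let $m$ be the largest integer at which the first term in \eqref{weight} is at
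least the second. For $i\le m$ we have $V_i=V_mw_{i-m}$. For $i>m$ we have
$V_i=V_{m+1}e^{-\bu}w_{i-m}$, and $e^{-\bl}V_m\le V_{m+1}\le e^{\bu}V_m$. In both
cases
\[
V_i\le V_mw_{i-m}\le e^{\bl+\bu}V_i.
\]
Thus $\|J\|_m\le\gamma V_m$. Lemma \ref{key} with $\xi=0$ gives an orbit
$v^{(n)}\in\B$ of $(F_i)$ with
\[
|v^{(n)}_i|\le\frac{\gamma}{1-q}V_mw_{i-m}\le V_i,\qquad i\in\Z.
\]
Set $y_n=\exp_{x_n}(v^{(n)}_t)$.

\medskip
\noindent(II) \emph{The tracing estimate.}
For $t\le i\le t'$ we have $\|v^{(n)}_i\|\le3r_i<R_i$. At these points $F_i=f_i$
by \eqref{ext}, so
\[
f^j(y_n)=\exp_{z_{t+j}}\big(v^{(n)}_{t+j}\big),\qquad 0\le j\le a_n.
\]
Moreover $f^j(x_n)=z_{t+j}$ for $j<a_n$, while
$d(f^{a_n}(x_n),z_{t'})=\|J_{t'}\|\le3V_{t'}$. Therefore
$d(f^j(x_n),f^j(y_n))\le6V_{t+j}$ for $0\le j\le a_n$. As
$6r_i<\eta\epsilon_{s_i}$ for all $i$, this gives the first inequality of (ii). The
second follows from $|s_{i+1}-s_i|\le1$ and $\vep/\alpha\le\min\{\bl,\bu\}$.

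\medskip
\noindent(III) \emph{The jumps are central.}
The orbits $v^{(n)}$ and $v^{(n+1)}$ both belong to $\B$, and so does their
difference. By \eqref{leaf}, the points
\[
v^{(n)}_{t'}=\exp_{x_{n+1}}^{-1}f^{a_n}(y_n)\quad\text{and}\quad
v^{(n+1)}_{t'}=\exp_{x_{n+1}}^{-1}y_{n+1}
\]
lie on one leaf of $\W^c_{t'}$. They also lie on one local leaf. Indeed, both have
$|\cdot|$-norm at most $r_{t'}$, and the leaf is a $1$-Lipschitz graph. The arc of
the leaf above the straight segment between their center components therefore
stays in $\{|v|\le3r_{t'}\}\subset\{\|v\|<R_{t'}\}$. This proves (i).
\end{proof}

Finally we justify the remark after Theorem \ref{thA}: the bound in (ii) cannot in
general be replaced by $\eta\epsilon_{\tau(x_n)}$.

\begin{Example}
On the flat torus $\mathbb T^2\times\mathbb T$, let $f$ be the product of
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and the identity. Take
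$\lambda=\mu=\ln\frac{3+\sqrt5}{2}$ and $\lambda'=\mu'=\lambda/2$, so that
$\Lambda_1=M$. The maps \eqref{cutoff} are affine, and the leaves of $\W^c$ are
arcs of the circles $\{\mathrm{pt}\}\times\mathbb T$. Fix $\eta$ with
$\eta\epsilon_1<\rho_0$, and any sequence $\{\delta_k\}$. Choose $p\ne0$ on the
local unstable manifold of the fixed point $0$, with
$d(0,p)<\min\{\delta_2,\rho_0\}$. Then
\[
z_i=0\ \ (i<0),\qquad z_i=f^i(p)\ \ (i\ge0),\qquad s_i=1+|i|
\]
is a $\{\delta_k\}$ pseudo-orbit. Cut it into segments of length $\ell$, and
suppose that points $y_n$ satisfy (i) and the bound $\eta\epsilon_{\tau(x_n)}$.
Then $d(f^\ell(y_{-1}),0)<\eta\epsilon_{\ell+1}$. Since $y_0$ follows $p$ for
$\ell$ steps, the unstable coordinate of $y_0-p$ has size at most
$e^{-\mu\ell}\eta\epsilon_1$. By (i), $f^\ell(y_{-1})$ and $y_0$ have the same
unstable coordinate. Hence
$d(0,p)\le\eta\epsilon_{\ell+1}+e^{-\mu\ell}\eta\epsilon_1$, which fails for large
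$\ell$.
\end{Example}

\end{document}
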